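\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\bf A Gr\"otzsch theorem for signed graphs\\ with balanced $4$-circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1959, Gr\"otzsch proved that triangle-free planar graphs are
$3$-colourable. It is not known whether this remains true for signed
graphs: M\'a\v cajov\'a, Raspaud, and \v Skoviera showed that four
colours suffice, and that three suffice when the girth is at least $5$.
We prove that three colours suffice whenever every $4$-circuit is
balanced, which contains both Gr\"otzsch's theorem and the result for
girth $5$. The theorem extends to correspondence colouring, where we show
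that balance is the weakest possible condition on the type of a
$4$-circuit. For signed graphs we also admit certain unbounded families
of unbalanced $4$-circuits, but the general question remains open.
Finally, we observe that the four colour theorem holds asymptotically, in
the circular sense, for signed planar graphs with no short unbalanced
circuits.
\end{abstract}

\section{Introduction}

This paper deals with colourings of signed planar graphs in the sense of
Zaslavsky~\cite{Zas} and of M\'a\v cajov\'a, Raspaud, and
\v Skoviera~\cite{MRS}. All our graphs are finite and simple. In a
\emph{signed graph} every edge $e$ carries a sign $\sigma(e)=\pm1$, and a
circuit is \emph{balanced} if the product of its signs is $+1$. Put
$M_{2k}=\{\pm1,\ldots,\pm k\}$ and $M_{2k+1}=M_{2k}\cup\{0\}$. An
\emph{$n$-colouring} is a mapping $\phi\colon V(G)\to M_n$ with
$\phi(u)\ne\sigma(uv)\phi(v)$ for every edge $uv$, and $\chi(G)$ is the
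least $n$ for which one exists. If all circuits are balanced, $\chi(G)$
is the ordinary chromatic number.

Three bounds for a signed planar graph $G$ were proved in \cite{MRS}:
$\chi(G)\le5$ in general, $\chi(G)\le4$ if $G$ is triangle-free, and
$\chi(G)\le3$ if $G$ has girth at least $5$. The last bound is clearly
sharp. So is the first, because Kardo\v s and Narboni~\cite{KN} disproved
the conjecture of \cite{MRS} that four colours always suffice. The second
bound leads to the signed version of the theorem of
Gr\"otzsch~\cite{Gro}:
\begin{quote}
\emph{Is every triangle-free signed planar graph $3$-colourable?}
\end{quote}
This is the only case left open by Jiang, Liu, Yeh, and Zhu~\cite{JLYZ}
in their classification of the extensions of Gr\"otzsch's theorem to
graphs labelled with permutations; see also \cite{SV}. A positive answer
would follow if every triangle-free planar graph could be partitioned
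into an independent set and a forest, which is also open~\cite{DMP}.

The answer is positive if every circuit is balanced, by Gr\"otzsch's
theorem, and if there are no $4$-circuits, by \cite{MRS}. Our main result
is a common extension of these two statements.

\begin{theorem}\label{thm:main}
If $G$ is a triangle-free signed planar graph in which every $4$-circuit
is balanced, then $\chi(G)\le3$.
\end{theorem}

No condition is imposed on longer circuits. We do fall short of a
complete answer to the question above, since we can treat unbalanced
$4$-circuits only in special positions.

The proof is short and builds on earlier ideas. Identifying opposite
vertices of a $4$-face is the classical way of reducing Gr\"otzsch's
theorem to the case of girth $5$, and for that case we use a theorem of
Thomassen~\cite{Tho}. Requiring consistency only on short circuits is an
idea of Dvo\v r\'ak and Postle~\cite{DP}. The obstacle in the signed
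setting is that an identification can turn an unbalanced $6$-circuit into
an unbalanced $4$-circuit. We overcome it by proving that every colouring
of an unbalanced $6$-circuit extends to its interior. For balanced
$6$-circuits this is false, and for unsigned graphs the exceptions were
determined by Gimbel and Thomassen~\cite{GT}.

The paper has four further sections. Section~\ref{sec:basic} introduces
gain graphs, which are the natural setting for the argument, and collects
the tools. In Section~\ref{sec:Grotzsch} we prove Theorem~\ref{thm:main}
for gain graphs and derive a list version of Gr\"otzsch's theorem. In
Section~\ref{sec:unbalanced} we show that the result is sharp for gain
graphs, and we use the colour $0$ to go beyond it for signed graphs.
Section~\ref{sec:four} treats the corresponding question for four
colours.

\section{Basic properties of gain graph colourings}\label{sec:basic}

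A \emph{gain graph} is a graph in which every ordered pair $u,v$ of
adjacent vertices carries a permutation $\pi_{uv}$ of $M_3=\{0,1,-1\}$,
its \emph{gain}, with $\pi_{vu}=\pi_{uv}^{-1}$. A \emph{colouring} is a
mapping $\phi\colon V(G)\to M_3$ such that
$\phi(v)\ne\pi_{uv}(\phi(u))$ for every edge $uv$. This is
correspondence colouring \cite{DP} with three colours. Signed graphs are
the gain graphs that use only the identity and the transposition
$\tau\colon x\mapsto-x$, and their colourings are the $3$-colourings
defined above.

The gain of a walk is the composition of the gains of its edges. The gain
of a circuit is defined up to conjugacy, and the circuit is
\emph{balanced} if its gain is the identity. \emph{Switching} at a vertex
$v$ by a permutation $\rho$ replaces every $\pi_{uv}$ with
$\rho\pi_{uv}$, and the colour $\phi(v)$ with $\rho(\phi(v))$. It takes
colourings to colourings and preserves the conjugacy class of the gain of
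each circuit. A balanced circuit can be switched so that all its edges
have identity gain; in a signed graph this only needs switching by
$\tau$.

We use the following theorem. It is a special case of a result that
Thomassen~\cite{Tho} proved for list colourings and that Jin, Kang, and
Steffen~\cite{JKS} proved for signed graphs. Thomassen's proof applies to
correspondence colourings, as observed in \cite{DP}; see also \cite{PS}.
Our results on signed graphs need only the signed case.

\begin{theorem}\label{thm:girth5}
Let $G$ be a plane gain graph of girth at least $5$ whose outer face is
bounded by a circuit $C$ of length at most $6$. Then every colouring of
$C$ extends to $G$.
\end{theorem}

For the rest of this section, let $G$ be a plane gain graph with at most
one triangle, and let $D=abcd$ be a circuit bounding an inner face. The
vertices $a$ and $c$ are not adjacent, for otherwise $abc$ and $adc$
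would be two triangles. A \emph{detour} is a path from $a$ to $c$ that
avoids $b$ and $d$.

\begin{lemma}\label{lemma:detour}
For every detour $Q$, one of the circuits $Q\cup abc$ and $Q\cup adc$ has
a vertex in its interior.
\end{lemma}

\begin{proof}
The plane graph $Q\cup D$ has three faces, and the one inside $D$ is
bounded. Its outer face is therefore bounded by $Q\cup abc$ or by
$Q\cup adc$. In the first case $d$ lies inside this circuit, and in the
second case $b$ does.
\end{proof}

Suppose that no detour has length $2$. We \emph{fold $c$ onto $a$} by
deleting the edges $cb$ and $cd$ and identifying $c$ with $a$ across the
face, keeping the gains of all remaining edges. The result is a simple
plane gain graph $G'$, and sending $c$ to $a$ maps $G$ onto $G'$.

\begin{lemma}\label{lemma:fold}
Every circuit $R$ of $G'$ of length at most $4$ is the image of a circuit
of $G$ or of a detour, in either case of the same length as $R$. If all
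edges of $D$ have identity gain, then $R$ has the same gain as this
circuit or detour, and every colouring of $G'$ becomes a colouring of $G$
when $c$ is given the colour of $a$.
\end{lemma}

\begin{proof}
We may assume that $R$ contains $a$. Let $p$ and $q$ be its neighbours on
$R$. If both are adjacent to $a$ in $G$, then $R$ is a circuit of $G$. If
both are adjacent to $c$, we get a circuit of $G$ by replacing $a$ with
$c$. Otherwise we may assume that $p$ is adjacent only to $a$, and $q$
only to $c$. Then $p,q\notin\{b,d\}$, and $R$ is the image of a path
$apqc$ or $apmqc$. In the latter case $m\ne b$, since otherwise $apb$ and
$bqc$ are two triangles, and similarly $m\ne d$. So the path is a detour.

If the edges of $D$ have identity gain, then every edge of $G$ has the
same gain as its image. Both remaining claims follow.
\end{proof}

\section{A Gr\"otzsch theorem for signed graphs}\label{sec:Grotzsch}

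In this section we prove the following stronger form of
Theorem~\ref{thm:main}. Call a circuit \emph{bad} if it is a triangle or
an unbalanced $4$-circuit.

\begin{theorem}\label{thm:gain}
Every planar gain graph with at most one bad circuit has a colouring.
\end{theorem}

The induction requires a statement about precoloured circuits. Call a
circuit \emph{short} if it has length at most $5$, or has length $6$ and
is unbalanced.

\begin{proposition}\label{prop:ring}
Let $G$ be a plane gain graph whose outer face is bounded by a short
circuit $C$. If no circuit other than $C$ is bad, then every colouring of
$C$ extends to $G$.
\end{proposition}

\begin{proof}
Take a counterexample with $|V(G)|+|E(G)|$ minimum, and let $\phi$ be a
colouring of $C$ that does not extend.

The circuit $C$ has no chord. Indeed, a chord would divide $C$ into two
circuits of total length $|C|+2\le8$. Neither of them is bad, so $|C|=6$
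and both are balanced $4$-circuits. The two arcs of $C$ then have the same
gain as the chord, so $C$ is balanced. This contradicts the assumption
that $C$ is short.

Next we establish the following property.

\begin{itemize}
\item[(*)] \textit{No short circuit other than $C$ has a vertex in its
interior.}
\end{itemize}

Suppose that $B$ is such a circuit. By minimality, $\phi$ extends to the
graph obtained by deleting the vertices inside $B$. Let $H$ consist of $B$
and everything drawn inside it. Since $B\ne C$, the graph $H$ misses an
edge of $C$. Thus $H$ is smaller than $G$ and has no bad circuit. By
minimality again, the colouring already given to $B$ extends to $H$.
Together these colourings extend $\phi$ to $G$, which proves (*). We now
distinguish two cases.

\medskip
Case 1. \textit{The graph $G$ has no $4$-circuit other than $C$.} If
$|C|\le4$, subdivide an edge of $C$ until $C$ has length $5$. Give the new
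edges identity gain and extend $\phi$ to the new vertices, which have
degree $2$. The resulting graph has girth at least $5$, so $\phi$ extends
by Theorem~\ref{thm:girth5}, a contradiction.

\medskip
Case 2. \textit{The graph $G$ has a $4$-circuit $D\ne C$.} A chord of $D$
would create two triangles, so (*) shows that $D$ bounds an inner face.
Since $C$ has no chord, some vertex of $D$ is not on $C$. Write $D=abcd$
with $c\notin V(C)$. As $D$ is balanced, we may switch so that all its
edges have identity gain.

Let $Q$ be a detour that has length at most $3$, or has length $4$ and a
gain different from the identity. Then $Q\cup abc$ and $Q\cup adc$ are
both short. They contain $c$, so they differ from $C$. By
Lemma~\ref{lemma:detour} one of them has a vertex in its interior,
contrary to (*). Hence every detour has length at least $4$, and those of
length $4$ have identity gain.

Fold $c$ onto $a$. Since $c\notin V(C)$, the outer face of the resulting
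graph $G'$ is still bounded by $C$. Let $R\ne C$ be a circuit of $G'$ of
length at most $4$. By Lemma~\ref{lemma:fold}, $R$ has the length and the
gain of a detour or of a circuit of $G$ other than $C$. In both cases $R$
is a balanced $4$-circuit. So $G'$ satisfies the hypothesis, and $\phi$
extends to $G'$ by minimality. By Lemma~\ref{lemma:fold} it extends to
$G$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:gain}.} If $G$ has no bad
circuit, draw a new $5$-circuit around it, colour this circuit, and apply
Proposition~\ref{prop:ring}. If $G$ has exactly one bad circuit $C$,
colour $C$ greedily. Then apply the proposition to each of the two parts
into which $C$ divides $G$, drawn so that $C$ bounds the outer face.
\hfill$\Box$

\medskip
Triangle-free planar graphs need not be $3$-choosable \cite{Voigt}.
Theorem~\ref{thm:gain} shows that this failure can only come from lists
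that vary along $4$-circuits. The next statement contains both
Gr\"otzsch's theorem and the $3$-choosability of planar graphs of girth
$5$.

\begin{corollary}\label{cor:list}
Let each vertex $v$ of a triangle-free planar graph have a list $L(v)$ of
three colours, and suppose that $L(u)=L(v)$ whenever the edge $uv$ lies in
a $4$-circuit. Then the graph has a proper colouring from these lists.
\end{corollary}

\begin{proof}
For each edge $uv$ choose a bijection from $L(u)$ to $L(v)$ that fixes
every common colour. Identify every list with $M_3$. The bijections make
the graph a gain graph in which all $4$-circuits are balanced. Any
colouring of this gain graph is a proper colouring from the lists.
\end{proof}

\section{Triangles and unbalanced $4$-circuits}\label{sec:unbalanced}

We now examine how far the hypotheses can be relaxed. The unbalanced
triangle is $2$-colourable, so one might hope to exclude only balanced
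triangles from Theorem~\ref{thm:main}. This is not possible.

\begin{proposition}
There are signed planar graphs with no balanced triangle and no unbalanced
$4$-circuit that are not $3$-colourable.
\end{proposition}

\begin{proof}
Let $n\ge10$ be even. Take a circuit $v_1\ldots v_n$ and join all pairs of
vertices at distance $2$ on it; the resulting graph is planar. Make
$v_nv_1$, $v_{n-1}v_1$, and $v_nv_2$ positive, and all other edges
negative. The positive edges are those passing over the gap between $v_n$
and $v_1$. A circuit of length at most $4$ is too short to wind around, so
it has an even number of positive edges. Hence all triangles are
unbalanced and all $4$-circuits are balanced.

In a $3$-colouring no two consecutive vertices are coloured $0$. The
vertices with non-zero colours therefore form, in their cyclic order, a
circuit with exactly one positive edge. Its negative edges force all these
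vertices to have the same colour, which the positive edge forbids.
\end{proof}

In a gain graph, the gain of an unbalanced circuit is either a $3$-cycle
or a transposition. Neither type can be allowed on $4$-circuits, even in
bipartite graphs. The construction below uses a cube to exclude a given
colouring of a $4$-face, a device familiar from list colouring
\cite{Voigt, JKS}.

\begin{proposition}\label{prop:sharp}
Let $K$ be a conjugacy class of non-identity permutations of $M_3$. There
is a bipartite planar gain graph with no colouring in which the gain of
every unbalanced $4$-circuit belongs to $K$.
\end{proposition}

\begin{proof}
Kr\'al', Pangr\'ac, and Voss~\cite{KPV} constructed a bipartite planar
graph with group chromatic number $4$. This graph admits gains from the
cyclic group of order $3$ under which it has no colouring. That settles
the class of $3$-cycles, so let $K$ be the class of transpositions, that
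is, of odd permutations.

We build a gain graph $H$ with a vertex $u$ that cannot be coloured $0$.
Join $u$ to two vertices $a$ and $a'$ by edges of identity gain. For each
of the four pairs $(\alpha,\alpha')\in\{1,-1\}^2$ add the following part.

First add vertices $w$ and $w'$, each joined to $a$ by an edge of sign
$\alpha$ and to $a'$ by an edge of sign $-\alpha'$, so that $awa'w'$
bounds a face. Put a vertex $t$ into this face, joined to $w$ with
identity gain and to $w'$ with the transposition of $0$ and $1$. The
circuits $awtw'$ and $a'wtw'$ have odd gain. Rename the first of them
$r_1r_2r_3r_4$. If $a$ and $a'$ are coloured $\alpha$ and $\alpha'$, then
$w$ and $w'$ are coloured $0$ and $t$ is coloured $-1$. Thus each $r_i$
has a determined colour $c_i$.

Next insert a circuit $x_1x_2x_3x_4$ into the face $r_1r_2r_3r_4$, and add
edges $r_ix_i$ whose gains send $c_i$ to $0$. Give $x_ix_{i+1}$ the gain
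$\mathrm{id}$ or $\tau$, whichever makes the gain of
$r_ir_{i+1}x_{i+1}x_i$ odd; indices are taken modulo $4$. Adding the
parities of these four circuits shows that $x_1x_2x_3x_4$ has the same
parity as $r_1r_2r_3r_4$. It is therefore an unbalanced signed
$4$-circuit, and it has no colouring from $\{1,-1\}$. But when $a$ and
$a'$ are coloured $\alpha$ and $\alpha'$, no $x_i$ can be coloured $0$. So
this part excludes the pair $(\alpha,\alpha')$, and the four parts
together exclude the colour $0$ at $u$.

The graph $H$ is bipartite and planar. A $4$-circuit of $H$ either passes
through both $a$ and $a'$, and then has gain $\mathrm{id}$ or $\tau$, or
is one of the circuits of odd gain named above. Take three copies of $H$,
switch them at $u$ so that the excluded colours are $0$, $1$, and $-1$,
and identify the three copies of $u$. The result has the required
properties.
\end{proof}

Proposition~\ref{prop:sharp} shows that a full signed Gr\"otzsch theorem
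must use more than the fact that unbalanced $4$-circuits have
transpositions as gains. It must use the colour $0$, which all gains of a
signed graph fix. The next theorem is a step in this direction. A set $Z$
of vertices of a plane graph is \emph{facially connected} if any two of
its members are linked by a sequence of vertices of $Z$ in which
consecutive terms lie on a common face.

\begin{theorem}\label{thm:zero}
Let $G$ be a triangle-free signed plane graph. Let $Z$ be a facially
connected set of vertices, no two of which are joined by a path of length
$1$ or $3$. If $Z$ meets every unbalanced $4$-circuit, then $G$ has a
$3$-colouring in which all vertices of $Z$ are coloured $0$.
\end{theorem}

In particular, three colours suffice if all unbalanced $4$-circuits pass
through one vertex. As before, we first prove a precolouring version.

\begin{lemma}\label{lemma:zero}
Let $G$ be a triangle-free signed plane graph whose outer face is bounded
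by a circuit $C$ of length $4$ or $5$. Suppose that a vertex $z$ of $C$
lies in every unbalanced $4$-circuit. Then every $3$-colouring $\phi$ of
$C$ with $\phi(z)=0$ extends to $G$.
\end{lemma}

\begin{proof}
Take a counterexample with $|V(G)|+|E(G)|$ minimum. The circuit $C$ has no
chord, because $G$ is triangle-free. Moreover, no circuit $B\ne C$ of
length at most $5$ through $z$ has a vertex in its interior. Otherwise
minimality would allow us to colour first the graph without the vertices
inside $B$, and then the interior of $B$.

By Proposition~\ref{prop:ring} there is an unbalanced $4$-circuit
$D\ne C$. It contains $z$, so it bounds an inner face. Write $D=zbcd$.

Suppose that $c\in V(C)$. Then one of $b$ and $d$, say $b$, is not on $C$.
The path $zbc$ divides $C$ into two circuits of length at most $5$ through
$z$, and neither has a vertex inside. So $b$ is the only vertex outside
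$V(C)$. Every vertex of $C$ other than $z$ and $c$ is adjacent to $z$ or
$c$, and hence not to $b$. Thus $b$ has degree $2$ and $\phi$ extends, a
contradiction.

Therefore $c\notin V(C)$. By Lemma~\ref{lemma:detour}, no detour from $z$
to $c$ has length at most $3$. Fold $c$ onto $z$. The resulting graph $G'$
is triangle-free by Lemma~\ref{lemma:fold}, and its circuits avoiding $z$
are circuits of $G$. By minimality, $\phi$ extends to $G'$. Every
neighbour of $c$ in $G$ is adjacent to $z$ in $G'$ and so has a non-zero
colour. Colouring $c$ with $0$ now extends $\phi$ to $G$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:zero}.} By
Theorem~\ref{thm:main} we may assume that $Z$ is not empty. In each face
incident with $Z$ place a new vertex, and join it to all vertices of $Z$
on that face. The set $Z$ and the new vertices induce a connected
subgraph. Contract it to a single vertex $z$, delete the loops, and keep
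just one edge from $z$ to each of its neighbours.

The resulting signed plane graph is triangle-free, since a triangle
through $z$ would come from a triangle of $G$ or from a path of length $3$
between two vertices of $Z$. All its unbalanced $4$-circuits contain $z$.
Redraw it with $z$ on the outer face, and surround it by a new $4$-circuit
through $z$. By Lemma~\ref{lemma:zero} there is a $3$-colouring in which
$z$ is coloured $0$. The set $Z$ is independent and all its neighbours
have non-zero colours, so assigning $0$ to the vertices of $Z$ gives the
required colouring of $G$. \hfill$\Box$

\section{Four colours and short unbalanced circuits}\label{sec:four}

Theorem~\ref{thm:main} says that Gr\"otzsch's theorem survives the
introduction of signs as long as the shortest circuits stay balanced. We
close with an approximate statement of the same kind for four colours.

Following Naserasr, Wang, and Zhu~\cite{NWZ}, a \emph{circular
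$r$-colouring} of a signed graph is a mapping $f$ from its vertices to
$\mathbb{R}/r\mathbb{Z}$ such that $f(u)$ is at distance at least $1$ from
$f(v)$ if $uv$ is positive, and from $f(v)+r/2$ if $uv$ is negative. The
least possible $r$ is denoted by $\chi_c(G)$. One has $\chi_c(G)\le4$ if
and only if $\chi(G)\le4$. For signed planar graphs $\chi_c$ is at most
$6$ \cite{NWZ} and can be as large as $5$~\cite{WZ}.

\begin{proposition}\label{prop:circular}
Let $k\ge3$. If a signed planar graph $G$ has no unbalanced circuit of
length less than $3k-1$, then
$$\chi_c(G)\le4+\frac{8}{k-2}.$$
\end{proposition}

\begin{proof}
Replace each edge $e$ with a path of length $2$ whose signs multiply to
$\sigma(e)$. This gives a signed bipartite planar graph $H$ whose
unbalanced circuits have length at least $6k-2$. Li, Naserasr, Wang, and
Zhu~\cite{LNWZ} proved that every such graph admits, after switching, a
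sign-preserving homomorphism to a circuit of length $2k$ with exactly one
negative edge.

Label this circuit $0,1,\ldots,2k-1$ so that the negative edge joins
$2k-1$ to $0$. Give each vertex of $H$ the label of its image, increased
by $2k$ if the vertex was switched. We obtain a mapping
$h\colon V(H)\to\mathbb{Z}_{4k}$ that changes by $\pm1$ along positive
edges and by $2k\pm1$ along negative edges. For an edge $uv$ of $G$, let
$s_{uv}=0$ if $uv$ is positive and $s_{uv}=2k$ otherwise. Then
$h(u)-h(v)-s_{uv}\in\{0,\pm2\}$.

By the four colour theorem \cite{AH, AHK}, the underlying graph of $G$ has
a proper colouring $c$ with colours $0,1,2,3$. Put $f=h+kc$. For every
edge $uv$, the element $f(u)-f(v)-s_{uv}$ of $\mathbb{Z}_{4k}$ is within
$2$ of $k$, $2k$, or $3k$, so it is at distance at least $k-2$ from $0$.
Dividing by $k-2$ gives a circular $r$-colouring with $r=4k/(k-2)$.
\end{proof}

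We do not know whether the error term is needed. In view of
Theorem~\ref{thm:main} we expect that it is not, and that the conjecture
of \cite{MRS} can be repaired as follows.

\begin{conjecture}
There is an integer $g$ such that every signed planar graph with no
unbalanced circuit of length less than $g$ is $4$-colourable.
\end{conjecture}

\begin{thebibliography}{99}
\small

\bibitem{AH} K. Appel and W. Haken, Every planar map is four colorable.
Part I: Discharging, \emph{Illinois J. Math.} 21 (1977), 429--490.

\bibitem{AHK} K. Appel, W. Haken, and J. Koch, Every planar map is four
colorable. Part II: Reducibility, \emph{Illinois J. Math.} 21 (1977),
491--567.

\bibitem{DMP} F. Dross, M. Montassier, and A. Pinlou, Partitioning a
triangle-free planar graph into a forest and a forest of bounded degree,
\emph{European J. Combin.} 66 (2017), 81--94.

\bibitem{DP} Z. Dvo\v r\'ak and L. Postle, Correspondence coloring and its
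application to list-coloring planar graphs without cycles of lengths 4 to
8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{GT} J. Gimbel and C. Thomassen, Coloring graphs with fixed genus
and girth, \emph{Trans. Amer. Math. Soc.} 349 (1997), 4555--4564.

\bibitem{Gro} H. Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze
auf der Kugel, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg
Math.-Natur. Reihe} 8 (1959), 109--120.

\bibitem{JLYZ} Y. Jiang, D. D.-F. Liu, Y.-N. Yeh, and X. Zhu, Colouring of
generalized signed triangle-free planar graphs, \emph{Discrete Math.} 342
(2019), 836--843.

\bibitem{JKS} L. Jin, Y. Kang, and E. Steffen, Choosability in signed
planar graphs, \emph{European J. Combin.} 52 (2016), 234--243.

\bibitem{KN} F. Kardo\v s and J. Narboni, On the 4-color theorem for
signed graphs, \emph{European J. Combin.} 91 (2021), 103215.

\bibitem{KPV} D. Kr\'al', O. Pangr\'ac, and H.-J. Voss, A note on group
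colorings, \emph{J. Graph Theory} 50 (2005), 123--129.

\bibitem{LNWZ} J. Li, R. Naserasr, Z. Wang, and X. Zhu, Circular flows in
mono-directed signed graphs, \emph{J. Graph Theory} 106 (2024), 686--710.

\bibitem{MRS} E. M\'a\v cajov\'a, A. Raspaud, and M. \v Skoviera, The
chromatic number of a signed graph, \emph{Electron. J. Combin.} 23 (2016),
P1.14.

\bibitem{NWZ} R. Naserasr, Z. Wang, and X. Zhu, Circular chromatic number
of signed graphs, \emph{Electron. J. Combin.} 28 (2021), P2.44.

\bibitem{PS} L. Postle and E. Smith-Roberge, Exponentially many
correspondence colourings of planar and locally planar graphs, arXiv
preprint, 2023.

\bibitem{SV} E. Steffen and A. Vogel, Concepts of signed graph coloring,
\emph{European J. Combin.} 91 (2021), 103226.

\bibitem{Tho} C. Thomassen, A short list color proof of Gr\"otzsch's
theorem, \emph{J. Combin. Theory Ser. B} 88 (2003), 189--192.

\bibitem{Voigt} M. Voigt, A not 3-choosable planar graph without 3-cycles,
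\emph{Discrete Math.} 146 (1995), 325--328.

\bibitem{WZ} L. Wang and H. Zhou, A planar signed graph with circular
chromatic number five, arXiv:2610.34118.

\bibitem{Zas} T. Zaslavsky, Signed graph coloring, \emph{Discrete Math.}
39 (1982), 215--228.

\end{thebibliography}

\end{document}
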